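\documentclass[reqno,12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\Lone}{{\mathcal L_1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}

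\numberwithin{equation}{section}

\title[Metastable dynamics of Witten Lindbladians]
{METASTABLE DYNAMICS AND OPTIMAL RELAXATION FOR WITTEN LINDBLADIANS
IN ALL DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the low-temperature dynamics of the Lindbladian whose jump
operators are the Witten differentials $h\partial_{x_j}+\partial_{x_j}V$ on
$\RR^n$. For a Morse potential satisfying two generic conditions, the
evolution is approximated in trace norm, uniformly for all times, by an
explicit Lindblad equation on the finite set of wells. The optimal relaxation
rate is, to leading order, the ground state energy of two hard-core particles
hopping between the wells with Eyring--Kramers rates. It agrees with the
classical rate $\gamma_h$ when the global minimum is unique or the wells form
a chain, but it is $\frac23\gamma_h$ for a symmetric planar triple well. The
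relaxation estimate holds for all states of finite energy, with a constant
independent of $h$.
\end{abstract}

\maketitle

\section{Statement of the results and motivation}
\label{s:int}

We are concerned with the limit $h\to0$ of the evolution generated by the
Witten Lindbladian on $\RR^n$,
\begin{equation}
 \cL T=\frac1h\sum_{j=1}^n\big(a_jTa_j^*-\tfrac12(a_j^*a_jT+Ta_j^*a_j)\big),
 \qquad a_j:=h\partial_{x_j}+\partial_{x_j}V .
 \label{eq:L}
\end{equation}
Growth conditions on $V$ are stated in \eqref{eq:assV} below. We put
\[
 H:=\sum_ja_j^*a_j,\quad \nu:=\frac{e^{-V/h}}{\|e^{-V/h}\|_{L^2}},\quad
 \Pi:=|\nu\ra\la\nu|,\quad
 \gamma_h:=\frac{\inf(\Spec(H)\setminus\{0\})}{2h}.
\]
A \emph{state} is an operator $T\geq0$ with $\tr T=1$, its energy is
$E(T):=\tr HT$, and $\|\cdot\|_\Lone$ is the trace norm. For $n=1$, Becker and
Zworski \cite{BZ} showed that $e^{t\cL}T\to\Pi$ with the optimal exponent
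$\gamma_h$, and they named higher dimensions as the main remaining problem.

Let $V$ be a Morse function with local minima $m_1,\dots,m_N$, $N\geq2$. A
\emph{saddle} is a critical point $s$ of index one, and $-\omega_s$ is the
negative eigenvalue of $V''(s)$. We assume:
\begin{itemize}
\item[(G1)] the two trajectories of $-\nabla V$ which leave a saddle $s$ end
at minima, denoted by $m_{s_+}$ and $m_{s_-}$;
\item[(G2)] $s-m_i\neq s'-m_j$ whenever $i\in\{s_+,s_-\}$,
$j\in\{s'_+,s'_-\}$ and $i\neq j$.
\end{itemize}
The first condition is part of the Morse--Smale condition, and the second
excludes finitely many coincidences of vectors. Nothing is assumed about the
critical values, so wells and barriers may be equal or of different
heights.

Let $|1\ra,\dots,|N\ra$ be the standard basis of $\CC^N$ and
$\sP_i:=|i\ra\la i|$. From the Eyring--Kramers rates
\[
 r_s^\pm:=\frac{\omega_s}{2\pi}
 \Big(\frac{\det V''(m_{s_\pm})}{|\det V''(s)|}\Big)^{\frac12}
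 e^{-2(V(s)-V(m_{s_\pm}))/h}
\]
we form discrete Witten differentials and their Laplacian,
\[
 d_s:=\sqrt{r_s^+}\,\la s_+|-\sqrt{r_s^-}\,\la s_-|,\qquad
 \sH:=\sum_sd_s^*d_s .
\]
The effective generator is the Lindbladian on $N\times N$ matrices with the
jump operators $|s_\pm\ra d_s$:
\begin{equation}
 \cL_0\sT:=\sum_s(d_s\sT d_s^*)(\sP_{s_+}+\sP_{s_-})-\sH\sT-\sT\sH .
 \label{eq:L0}
\end{equation}
To compare it with $\cL$, let $A_i$ be a small fixed ball centred at $m_i$,
let $\varphi_i$ be $\one_{A_i}\nu$ normalized in $L^2$, and put
$\sT^\sharp:=\sum_{i,j}\sT_{ij}|\varphi_i\ra\la\varphi_j|$.

\begin{theo}
\label{t:eff}
Under the assumptions above,
\begin{equation}
 \sup_{t\geq0}\ \sup_{\|\sT\|_\Lone\leq1}\
 \big\|e^{t\cL}\sT^\sharp-(e^{t\cL_0}\sT)^\sharp\big\|_\Lone
 \longrightarrow0,\qquad h\to0 .
 \label{eq:eff}
\end{equation}
Moreover, let $t_1:=h^{-3/4}$ and fix $E_0$. Uniformly for states with
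$E(T)\leq E_0$ we have $\|e^{t_1\cL}T-\sT^\sharp\|_\Lone\to0$, where
$\sT_{ij}:=\la e^{t_1\cL}T\varphi_j,\varphi_i\ra$.
\end{theo}

Thus $\cL_0$ describes every state of bounded energy from the time $t_1$ on,
through all the metastable time scales and including the coherences between
wells.

The diagonal of $e^{t\cL_0}\sT$ evolves autonomously, by the Markov chain which
jumps from $s_\pm$ to $s_\mp$ at rate $r_s^\pm$. Hence the matrices with zero
diagonal form an invariant subspace. On it $\cL_0=-\sK$, where $\sK$ is the
compression of $\sH\otimes I+I\otimes\sH$ to the span of
$|i\ra\otimes|j\ra$, $i\neq j$. This is the Hamiltonian of two particles which
cannot occupy the same well. We define
\[
 \kappa_h:=\min\Spec(\sK).
\]

\begin{theo}
\label{t:rate}
For every $\varepsilon>0$ there are $C_\varepsilon,h_\varepsilon>0$ such that
for $h<h_\varepsilon$, $t\geq0$ and all states $T$ of finite energy,
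\begin{equation}
 \|e^{t\cL}T-\Pi\|_\Lone\leq
 C_\varepsilon\,(1+E(T))^h\,e^{-(1-\varepsilon)\kappa_ht}.
 \label{eq:upper}
\end{equation}
The exponent is {\em optimal}: for the same $h$ and $t$,
\begin{equation}
 \sup_{E(T)\leq1}\|e^{t\cL}T-\Pi\|_\Lone\geq
 C_\varepsilon^{-1}e^{-(1+\varepsilon)\kappa_ht}.
 \label{eq:lower}
\end{equation}
\end{theo}

\noindent
{\bf Remarks.} 1. Let $\mu_i$ be proportional to
$(\det V''(m_i))^{-1/2}e^{-2V(m_i)/h}$, with $\sum_i\mu_i=1$. The kernel of
$\sH$ is spanned by $v_0=(\sqrt{\mu_i})_i$, and the first positive eigenvalue
of $\sH$ is $g_1=(1+o(1))\gamma_h$ (Lemma \ref{l:EK}). We have
\begin{equation}
 g_1\sum_i\mu_i^2\leq\kappa_h\leq g_1 .
 \label{eq:kappa}
\end{equation}
Indeed, the antisymmetric product of the first two eigenvectors of $\sH$ has
zero diagonal, which gives the upper bound. A unit tensor with zero diagonal has
squared overlap at most $1-\sum\mu_i^2$ with $v_0\otimes v_0$, which gives the
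lower bound. In particular $\kappa_h\sim\gamma_h$ if the global minimum is
unique. The same is true if the wells form a chain, as they do for $n=1$. Then
$\sK$ does not couple $\{i<j\}$ to $\{i>j\}$, so its ground state can be taken
antisymmetric; compare \cite{KM}.

\noindent
2. The one-dimensional rate is not correct in general, even for small $h$. On
$\RR^2\simeq\CC$ let
\[
 V(z)=\phi\big(|z|^4-2|z|^2-2\operatorname{Re}z^3\big),
\]
where $\phi$ is smooth, $\phi'>0$, and $\phi(v)=\sqrt v$ for large $v$. The
critical points are a maximum at $0$, three minima $2e^{2\pi ij/3}$, and three
saddles $-\frac12e^{2\pi ij/3}$. The lines of symmetry are invariant under the
gradient flow, so each saddle is joined to its two neighbouring minima. Since
$|s-s'|<|m_i-m_j|$ for $i\ne j$, (G2) holds. All the rates have a common value
$r$, and $g_1=3r$, $\kappa_h=2r$. The relaxation rate is therefore
$(\frac23+o(1))\gamma_h$. The slow states found in the proof have exactly the
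Gibbs position distribution.

\noindent
3. For $N=2$ we have $\cL_0\sT=g_1((\tr\sT)|v_0\ra\la v_0|-\sT)$. Hence, for
a double well and a state $T=\sT^\sharp$, uniformly in $t\geq 0$,
\[
 e^{t\cL}T=e^{-\gamma_ht}\,T+(1-e^{-\gamma_ht})\,\Pi+o(1).
\]

\noindent
4. Both theorems give new information for $n=1$. The estimates of \cite{BZ}
require more than finite energy, and the prefactor in their main theorem is
exponentially large in $1/h$ for a double well. On the other hand, their
exponent is exact and $h$ is arbitrary there, while we find the exponent
up to a factor $1+o(1)$. We do not treat potentials violating (G1) or (G2).

\medskip

The generator \eqref{eq:L} was proposed by Leng--Ding--Chen--Lin \cite{LDCL}
as a way of preparing initial states for quantum sampling of non-logconcave
densities. On the diagonal it reduces to the Langevin diffusion, whose
metastability is well understood. We refer to \cite{HS,BGK,HKN,Mi} for the
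small eigenvalues of $H$ and to \cite{MZ,LLS} for the reduction to a Markov
chain. Off the diagonal, $\cL$ describes two such diffusions driven by the same
noise. Their synchronization was studied in \cite{MS,Te,FGS}, but here we need
their joint transition probabilities, with sharp constants and with exponentially
large weights.

Effective generators for metastable open systems were discussed in \cite{MGLG},
starting from an assumed separation in the spectrum of the Lindbladian.
Few-state reductions of a different Lindbladian, with jump operators linear in
position and momentum, appear in \cite{LCL}. A spectral approach is not directly
available for \eqref{eq:L}, which need not have a gap on trace-class operators
\cite[Remark 1]{BZ}. Instead we follow the quantum jumps. A jump moves a
low-energy state to the saddles. From there it falls quickly into an
\emph{incoherent} mixture of wells (Proposition \ref{p:dec}); this is the only
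place where (G2) is used. The expected number of jumps of the effective dynamics
is bounded in terms of $N$ alone (Proposition \ref{p:jumps}), so the errors do
not accumulate.

As in \cite{BZ}, we assume that $V\in C^\infty(\RR^n;\RR)$ satisfies
\begin{equation}
 \partial^\alpha V=\cO(\la x\ra),\ |\alpha|\geq1,\qquad
 V''\geq-C_0,\qquad x\cdot\nabla V\geq|x|^2/C_1-C_1,
 \label{eq:assV}
\end{equation}
and $e^{t\cL}$ is the minimal semigroup of Davies \cite{Da}, defined by its
Dyson series. We fix $\delta\in(0,\frac12)$ and $c_0>0$ such that the balls
$B(m_i,3\delta)$ are disjoint and $V''\geq c_0$ on them, and we take
$A_i:=B(m_i,\delta)$, $A:=\bigcup_iA_i$. The constants $c,C>0$ do not depend on
$h$. The symbol $o(1)$ refers to $h\to0$ and is uniform in all variables which
have not been fixed. For operators it is meant in the trace norm.

\section{The conjugated kernel and the stochastic flow}
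\label{s:flow}

Let $d\mu:=\nu^2dx$. Multiplication by $\nu$ identifies $L^2(\mu)$ with
$L^2(dx)$, and unless $dx$ is indicated we work in $L^2(\mu)$, with norm
$\|\cdot\|$. There $a_j=h\partial_j$, $\varphi_i=\mu(A_i)^{-1/2}\one_{A_i}$, and
\[
 \cL T=\cJ T+QT+TQ,\qquad \cJ T:=h\sum_j\partial_jT\partial_j^*,\qquad
 Q:=-\frac H{2h}=\tfrac12h\Delta-\nabla V\cdot\nabla .
\]
We write $P_t:=e^{tQ}$ and $\cE(f):=\frac12h\|\nabla f\|^2$. Following
\cite{BZ}, we represent the kernel of a state as $\la F(x),F(y)\ra$, where $F$
takes values in a separable Hilbert space. Then $\|F\|=1$ and
$E(T)=h^2\|\nabla F\|^2$, and we call $|F|^2d\mu$ the position distribution of
$T$. If $T'$ corresponds to $F'$, then
$\|T-T'\|_\Lone\leq(\|F\|+\|F'\|)\|F-F'\|$. On $L^2(dx)$ we have
$H=-h^2\Delta+|\nabla V|^2-h\Delta V$, so \eqref{eq:assV} gives
\begin{equation}
 \|h\nabla(\nu F)\|_{L^2(dx)}^2+\|\la x\ra F\|^2\leq C(1+E(T)).
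 \label{eq:form}
\end{equation}

Let $X_t^x$ solve
\[
 dX_t^x=-\nabla V(X_t^x)\,dt+\sqrt h\,dW_t,\qquad X_0^x=x,
\]
with the same Brownian motion for all $x$. This diffusion is reversible with
respect to $\mu$, and $P_tf(x)=\EE f(X_t^x)$.

\begin{lemm}
\label{l:kernel}
The kernel of $T_t:=e^{t\cL}T$ is $\EE\la F(X_t^x),F(X_t^y)\ra$. For
$f\in L^2(\mu)$ and $f_u:=P_uf$,
\begin{equation}
 e^{t\cL}|f\ra\la f|=|f_t\ra\la f_t|
 +\int_0^te^{(t-u)\cL}\cJ|f_u\ra\la f_u|\,du .
 \label{eq:duh}
\end{equation}
\end{lemm}

\begin{proof}
For $f\in C_c^\infty$, It\^o's formula gives
\[
 f(X_t^x)=P_tf(x)+\sqrt h\int_0^t(\nabla P_{t-u}f)(X_u^x)\cdot dW_u .
\]
Since $\mu$ is invariant, this extends to $f\in L^2(\mu)$ as an identity in
$L^2(\mu\otimes\PP)$. Iterating it produces the Wiener chaos expansion of
$f(X_t^x)$, which converges because $X_t^x$ is a function of $W$; see \cite{VK}.
The contribution of the $k$th chaos to $\EE f(X_t^x)\overline{f(X_t^y)}$ is the
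term with $k$ factors $\cJ$ in the Dyson series for $e^{t\cL}|f\ra\la f|$.
Summing over $k$ and over the components of $F$ proves the first claim. The
It\^o isometry then gives \eqref{eq:duh}.
\end{proof}

Thus $e^{t\cL}$ is a trace-preserving contraction which fixes $\Pi$. By
reversibility, the position distribution of $T_t$ is the law of the diffusion
started from $|F|^2d\mu$. The Jacobian of $x\mapsto X_t^x$ solves
$\dot J=-V''(X_t^x)J$. If $\lambda_{\min}(x)$ is the lowest eigenvalue of
$V''(x)$, the chain rule and reversibility give
\begin{equation}
 E(T_t)\leq h^2\int|\nabla F(x)|^2\;
 \EE\exp\Big(-2\int_0^t\lambda_{\min}(X_u^x)\,du\Big)d\mu(x),
 \label{eq:energy}
\end{equation}
first for smooth compactly supported $F$ and then by density.

We use two standard bounds. Since $Q\la x\ra^2\leq C-c\la x\ra^2$,
\begin{equation}
 P_t\la x\ra^2\leq C+e^{-ct}\la x\ra^2 .
 \label{eq:moment}
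\end{equation}
For fixed $0<r\leq\frac32\delta$ and $x\in B(m_i,r)$ we have
\cite[Chapter 4]{FW}
\begin{equation}
 \PP\big(X^x\text{ leaves }B(m_i,2r)\text{ before time }t_1\big)=\cO(e^{-c/h}).
 \label{eq:exit}
\end{equation}

\begin{lemm}
\label{l:fall}
With $t_0:=h^{-2/3}$ we have $P_{t_0}\one_{A^c}\leq Ch^{1/6}\la x\ra^2$.
\end{lemm}

\begin{proof}
For small $h$, $QV\leq Ch-\frac12|\nabla V|^2$, so Dynkin's formula gives
\[
 \EE\int_0^{t_0}|\nabla V(X_u^x)|^2du\leq C\la x\ra^2 .
\]
Let $z$ be a critical point which is not a minimum. Let $e$ be a unit
eigenvector of $V''(z)$ with eigenvalue $-\omega<0$, and put
$\xi_z:=h^{-1/2}e\cdot(x-z)$. Near $z$,
\[
 Q\la\xi_z\ra=\tfrac12\la\xi_z\ra^{-3}+\omega\,\xi_z^2\la\xi_z\ra^{-1}
 +\cO(h^{-\frac12}|x-z|^2)\geq c-Ch^{-\frac12}|\nabla V|^2 .
\]
Put $\Theta:=\sum_z\chi_z\la\xi_z\ra=\cO(h^{-1/2})$, where the $\chi_z$ are
cutoffs with small supports, equal to $1$ near $z$. Let
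$A':=\bigcup_iB(m_i,\delta/2)$. Away from the critical points
$|\nabla V|\geq c$ and $Q\Theta=\cO(h^{-1/2})$. Hence, everywhere,
\[
 Q\Theta\geq c\,\one_{(A')^c}-Ch^{-\frac12}|\nabla V|^2 .
\]
By Dynkin's formula the expected time spent outside $A'$ before $t_0$ is at most
$Ch^{-1/2}\la x\ra^2$. So $A'$ is avoided up to time $t_0$ with probability at
most $Ch^{1/6}\la x\ra^2$. After a visit to $A'$ we apply \eqref{eq:exit}.
\end{proof}

\section{The low-energy space and the matrix $\sH$}
\label{s:low}

For a critical point $z$ define the normalized Gaussian
\[
 \psi_z(x):=(\pi h)^{-\frac n4}|\det V''(z)|^{\frac14}
 e^{-\la|V''(z)|(x-z),\,x-z\ra/2h}\in L^2(dx).
\]
For a saddle $s$, let $e_s$ be the unit unstable direction which points to the
trajectory ending at $m_{s_+}$. We recall the harmonic approximation for Witten
Laplacians; see \cite{HS}, \cite[Chapter 11]{CFKS} and, for $\RR^n$,
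\cite{HKN,Mi}. There is $c>0$ such that, for small $h$:
\begin{itemize}
\item[(H0)] $H$ has exactly $N$ eigenvalues in $[0,ch]$, and they are
$\cO(e^{-c/h})$. If $\cV_h\subset L^2(\mu)$ is their spectral subspace, then
$\nu\cV_h$ is at distance $o(1)$ from the span of the $\psi_{m_i}$.
\item[(H1)] The spectral subspace of $H^{(1)}:=H\otimes I+2hV''$ on
$L^2(dx;\CC^n)$ for $[0,ch]$ is at distance $o(1)$ from the span of the
$\psi_se_s$, where $s$ runs over the saddles.
\end{itemize}
Since $H^{(1)}a=aH$, the form $\nu\nabla f$ lies in the space of (H1) when
$f\in\cV_h$. For $f\in\cV_h$ we define $\hat f\in\CC^N$ by
$\hat f_i:=\sqrt{\mu_i}\,f(m_i)$. The next lemma is a version of the
Eyring--Kramers law. The idea of integrating along unstable manifolds comes from
\cite{HS}.

\begin{lemm}
\label{l:EK}
Uniformly for $f\in\cV_h$,
\begin{gather}
 \big\|f-\textstyle\sum_i\hat f_i\varphi_i\big\|=o(1)\|f\|,\label{eq:EK0}\\
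 \big\|\sqrt{h/2}\,\nu\nabla f-\textstyle\sum_s(d_s\hat f)\psi_se_s\big\|_{L^2(dx)}
 =o(1)\,\cE(f)^{\frac12}.\label{eq:EK1}
\end{gather}
In particular $f\mapsto\hat f$ is bijective, and
\begin{equation}
 \|f\|^2=(1+o(1))|\hat f|^2,\qquad \cE(f)=(1+o(1))\la\sH\hat f,\hat f\ra .
 \label{eq:forms}
\end{equation}
\end{lemm}

\begin{proof}
An eigenfunction or eigenform $u$ as in (H0) or (H1) satisfies
$h^2\Delta u=(|\nabla V|^2+\cO(h))u$ on compact sets. There
$\Delta|u|^2\geq-Ch^{-1}|u|^2$, and the mean value inequality on balls of radius
$\sqrt h$ gives $|u|\leq Ch^{-n/4}\|u\|_{L^2(dx)}$. Near a critical point $z$,
in the variable $(x-z)/\sqrt h$, the equation has locally bounded coefficients.
By elliptic estimates, the approximations in (H0) and (H1) therefore hold
locally uniformly in that variable, with errors $o(h^{-n/4})\|u\|_{L^2(dx)}$.
These statements extend to linear combinations, since the dimensions are bounded.

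Laplace's method gives $\nu\varphi_i=\psi_{m_i}+o(1)$ in $L^2(dx)$, and
\begin{equation}
 \mu_i\sim\mu(A_i)\sim\frac{\nu(m_i)^2}{\psi_{m_i}(m_i)^2},\qquad
 \mu_{s_+}r_s^+=\mu_{s_-}r_s^-\sim
 \frac{\omega_s}{2\pi}\,\frac{\nu(s)^2}{\psi_s(s)^2}.
 \label{eq:laplace}
\end{equation}
Evaluating $\nu f=\sum_i\alpha_i\psi_{m_i}+o(\|f\|)$ at $m_i$ gives
$\hat f_i=\alpha_i+o(\|f\|)$, and \eqref{eq:EK0} follows.

Now write $u:=\nu\nabla f=\sum_s\alpha_s\psi_se_s+o(\|\nabla f\|)$. By (G1), the
unstable manifold of $s$ is a curve $\Gamma_s$ of finite length from $m_{s_-}$ to
$m_{s_+}$. If $\sigma$ is the arclength measured from $s$, then
$V-V(s)\leq-c\sigma^2$ on $\Gamma_s$, and
$V-V(s)=-\frac12\omega_s\sigma^2+\cO(|\sigma|^3)$. Dominated convergence in the
variable $\sigma/\sqrt h$ gives
\begin{align*}
 \nu(s)\big(f(m_{s_+})-f(m_{s_-})\big)
 &=\int_{\Gamma_s}e^{(V-V(s))/h}\,u\cdot dx\\
 &=\psi_s(s)\sqrt{\pi h/\omega_s}\,\big(\alpha_s+o(\|\nabla f\|)\big).
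\end{align*}
By \eqref{eq:laplace} this says that
$d_s\hat f=\sqrt{h/2}\,(\alpha_s+o(\|\nabla f\|))$, which is \eqref{eq:EK1}.
\end{proof}

By \eqref{eq:forms} and the min-max principle, the eigenvalues
$0=g_0<g_1\leq\dots\leq g_{N-1}$ of $\sH$ agree with those of $-Q|_{\cV_h}$ up to
factors $1+o(1)$. We also need to compare the two semigroups for all times.

\begin{lemm}
\label{l:nojump}
Let $f\in\cV_h$, $v:=\hat f$, $|v|=1$. Put $f_u:=P_uf$, $v_u:=e^{-u\sH}v$ and
$y_u:=\hat f_u-v_u$. Then
\[
 \sup_{u\geq0}|y_u|^2+\int_0^\infty\sum_s|d_sy_u|^2\,du=o(1).
\]
\end{lemm}

\begin{proof}
Let $G$ and $\widetilde\sH$ be the matrices of the forms $\|f\|^2$ and $\cE(f)$
in the variable $\hat f$. By \eqref{eq:forms}, $G=I+o(1)$ and
$|\la(\widetilde\sH-\sH)a,b\ra|\leq o(1)|\sH^{1/2}a|\,|\sH^{1/2}b|$. We have
$G\partial_u\hat f_u=-\widetilde\sH\hat f_u$, and so
\[
 G\partial_uy_u+\widetilde\sH y_u=(G-I)\sH v_u+(\sH-\widetilde\sH)v_u,
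 \qquad y_0=0 .
\]
The spectral theorem gives $\int_0^\infty|\sH v_u|\,du\leq N$ and
$\int_0^\infty|\sH^{1/2}v_u|^2du\leq\frac12$. Pair the equation with $y_u$ and
integrate. The quantity $I$ in the lemma is finite, and we obtain
$I\leq o(1)I^{1/2}$.
\end{proof}

\section{Decoherence at the saddles}
\label{s:dec}

We first prove the second statement of Theorem \ref{t:eff}.

\begin{prop}
\label{p:pur}
If $E(T)\leq E_0$, then $T_{t_1}=\sT^\sharp+o(1)$, where
$\sT_{ij}=\la T_{t_1}\varphi_j,\varphi_i\ra$.
\end{prop}

\begin{proof}
By \eqref{eq:form} and Lemma \ref{l:fall}, the position distribution of
$T_{t_0}$ gives mass $o(1)$ to $A^c$. Let $\chi$ be a cutoff equal to $1$ on $A$
and supported in $\bigcup_iB(m_i,\frac32\delta)$, and put
$T':=\chi T_{t_0}\chi$. Then $T'=T_{t_0}+o(1)$, and $E(T')\leq Ce^{2C_0t_0}$ by
\eqref{eq:energy}. Apply \eqref{eq:energy} to $T'$. By \eqref{eq:exit}, with
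probability $1-\cO(e^{-c/h})$ the paths stay where $\lambda_{\min}\geq c_0$.
Since $t_0\ll t_1\ll h^{-1}$,
\[
 E(T'_{t_1-t_0})\leq Ce^{2C_0t_0}
 \big(e^{-2c_0(t_1-t_0)}+e^{2C_0t_1-c/h}\big)=\cO(h^\infty).
\]
We have $H\geq ch$ on $\cV_h^\perp$. So $T'_{t_1-t_0}=T_{t_1}+o(1)$ is within
$o(1)$ of its compression to $\cV_h$. By \eqref{eq:EK0} we may replace $\cV_h$ by
the span of the $\varphi_i$.
\end{proof}

The following fact about the exit from a saddle is classical \cite{Ki,Ba}. We
include a proof in the form we need.

\begin{lemm}
\label{l:saddle}
If $X_0$ has density $\psi_s^2$, the law of $X_{t_1}$ converges weakly to
$\frac12(\delta_{m_{s_+}}+\delta_{m_{s_-}})$.
\end{lemm}

\begin{proof}
Write $X_0=s+\sqrt h\,Z$, with $Z$ a fixed centred Gaussian vector independent
of $W$. Choose smooth coordinates $(\ell,y)\in\RR\times\RR^{n-1}$ near $s$, which
agree to first order with orthonormal eigencoordinates of $V''(s)$, and in which
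the stable and unstable manifolds are $\{\ell=0\}$ and $\{y=0\}$. In a small box
$\{|\ell|,|y|<r\}$ we have
\[
 Q\ell=\lambda(x)\ell+\cO(h),\qquad Q|y|^2\leq Ch,
\]
where $\lambda$ is smooth, $\lambda\geq c$ and $\lambda(s)=\omega_s$. Let
$\sigma$ be the minimum of $h^{-1/2}$ and the exit time from the box. Then
$y(X_\sigma)\to0$ in probability. With $\Lambda_t:=\int_0^t\lambda(X_u)du$,
It\^o's formula gives
\[
 h^{-\frac12}e^{-\Lambda_\sigma}\ell(X_\sigma)
 =h^{-\frac12}\ell(X_0)+\int_0^\sigma e^{-\Lambda_u}\nabla\ell(X_u)\cdot dW_u
 +\cO(h^{\frac12}).
\]
We have $X_u\to s$ on bounded time intervals, and $\Lambda_u\geq cu$ for
$u\leq\sigma$. So the right-hand side converges in probability to
$e_s\cdot(Z+\int_0^\infty e^{-\omega_su}dW_u)$, which is a nondegenerate centred
Gaussian variable. As $|\ell(X_\sigma)|\leq r$, it follows that
$\sigma=\cO(\log\frac1h)$ with probability $1-o(1)$. Hence $X_\sigma$ lies on the
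boundary of the box, close to $(\pm r,0)$, and each sign has probability
$\frac12+o(1)$. From there the path follows the gradient trajectory, in bounded
time, into any given ball about $m_{s_\pm}$. We conclude by \eqref{eq:exit}.
\end{proof}

\begin{prop}
\label{p:dec}
Uniformly for $f\in\cV_h$,
\[
 e^{t_1\cL}\cJ|f\ra\la f|
 =\sum_s|d_s\hat f|^2(\sP_{s_+}+\sP_{s_-})^\sharp+o(1)\,\cE(f).
\]
\end{prop}

\begin{proof}
We may assume that $\cE(f)>0$. Then $\cJ|f\ra\la f|=2\cE(f)T$, where $T$ is the
state given by $F=\nabla f/\|\nabla f\|$. Since
$H\otimes I\leq H^{(1)}+2hC_0$, we have $E(T)=\cO(h)$. By Proposition
\ref{p:pur} it suffices to find the matrix elements
$\sT_{kl}=\la T_{t_1}\varphi_l,\varphi_k\ra$.

By \eqref{eq:EK1}, the position distribution of $T$ is within $o(1)$, in total
variation, of
\[
 \sum_s\cE(f)^{-1}|d_s\hat f|^2\,\psi_s^2\,dx .
\]
We have $\sT_{kk}=\tr(\one_{A_k}T_{t_1})+o(1)$, so Lemma \ref{l:saddle} gives the
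stated diagonal elements. It remains to show that $\sT_{kl}=o(1)$ for $k\neq l$.

Let $X$ and $Y$ be driven by the same $W$, with $X_0$, $Y_0$ independent and of
law $\mu$. By Lemma \ref{l:kernel},
\begin{equation}
 \sT_{kl}=\EE\big[\varphi_k(X_0)\varphi_l(Y_0)\la F(X_{t_1}),F(Y_{t_1})\ra\big].
 \label{eq:Tkl}
\end{equation}
We use the forward--backward decomposition of Lyons and Zheng \cite{LZ}. Put
\[
 B(X):=X_0-X_{t_1}+\int_0^{t_1}\nabla V(X_u)\,du .
\]
The equation for $X$ gives $2(X_{t_1}-X_0)=\sqrt h\,W_{t_1}-B(X)$. The same holds
for $Y$, with the same $W$, and so
\begin{equation}
 (X_{t_1}-X_0)-(Y_{t_1}-Y_0)=\tfrac12\big(B(Y)-B(X)\big).
 \label{eq:LZ}
\end{equation}
Fix a small $\beta>0$. Call the path $X$ \emph{good} if $|B(X)|<\beta$ and, for
some saddle $s$ and some $i\in\{s_+,s_-\}$, we have $|X_{t_1}-s|<\beta$ and
$|X_0-m_i|<\beta$. Suppose that $X$ and $Y$ are both good, and that
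$X_0\in A_k$, $Y_0\in A_l$. Then \eqref{eq:LZ} gives
\[
 |(s-m_k)-(s'-m_l)|<5\beta,\qquad k\in\{s_\pm\},\quad l\in\{s'_\pm\}.
\]
For small $\beta$ this contradicts (G2). So only bad paths contribute to
\eqref{eq:Tkl}.

Under the probability measure $|F(X_{t_1})|^2d\PP$, the reversed path
$u\mapsto X_{t_1-u}$ is the diffusion started from $|F|^2d\mu$, and
$h^{-1/2}B(X)$ is the value at time $t_1$ of the Brownian motion driving it.
Since $ht_1\to0$, Lemma \ref{l:saddle} gives
\[
 \EE\big[|F(X_{t_1})|^2;\,X\text{ bad}\big]=o(1).
\]
The variable $Y_0$ is independent of the path $X$, and $X_0$ is independent of the
path $Y$. By the Cauchy--Schwarz inequality, the contribution of
$\{X\text{ bad}\}$ to \eqref{eq:Tkl} is therefore at most
\[
 \EE\big[\varphi_l(Y_0)^2|F(X_{t_1})|^2;\,X\text{ bad}\big]^{\frac12}\,
 \EE\big[\varphi_k(X_0)^2|F(Y_{t_1})|^2\big]^{\frac12}=o(1)\cdot1 .
\]
The event $\{Y\text{ bad}\}$ is treated in the same way.
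\end{proof}

\section{Counting jumps and proof of Theorem \ref{t:eff}}
\label{s:jumps}

Let $p_t(i,k)$ be the transition probabilities of the chain with the rates
$r_s^\pm$, which is reversible with respect to $(\mu_i)$. Then
\begin{equation}
 (e^{-t\sH})_{ik}=\sqrt{\mu_i/\mu_k}\;p_t(i,k)\geq0,\qquad
 (e^{t\cL_0}\sP_i)_{kk}=p_t(i,k).
 \label{eq:chain}
\end{equation}
The second identity holds because the off-diagonal entries of $\sT$ cancel in
$(\cL_0\sT)_{kk}$. For a unit vector $v$ and $v_u=e^{-u\sH}v$, the analogue of
\eqref{eq:duh} is
\begin{equation}
\begin{gathered}
 e^{t\cL_0}|v\ra\la v|=|v_t\ra\la v_t|
 +\sum_k\int_0^t\beta_{v,k}(u)\,e^{(t-u)\cL_0}\sP_k\,du,\\
 \beta_{v,k}(u):=\sum_{s,\pm\,:\,s_\pm=k}|d_sv_u|^2,\qquad
 \sum_k\beta_{v,k}(u)=-\partial_u|v_u|^2 .
\end{gathered}
\label{eq:duh0}
\end{equation}
We write $\beta_{i,k}$ when $v=|i\ra$. Iterating \eqref{eq:duh0} represents
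$\sT_u:=e^{u\cL_0}\sP_i$ as an average over a renewal process. After a landing in
the well $j$, the next jump occurs after a time $u$ and lands in $k$ with
probability $\beta_{j,k}(u)du$. In between, the state is the normalization of
$e^{-u\sH}|j\ra$. It follows that all entries of $\sT_u$ are nonnegative, and that
the probability of having no jump in $[u,u+t']$ is
\begin{equation}
 \tr(e^{-2t'\sH}\sT_u)\geq(e^{-2t'\sH})_{kk}(\sT_u)_{kk}
 =p_{2t'}(k,k)\,p_u(i,k)
 \label{eq:wait}
\end{equation}
for every $k$.

\begin{prop}
\label{p:jumps}
The expected total number of jumps is bounded by a constant which depends only
on $N$. That is, the matrix $\mathsf B_{ik}:=\int_0^\infty\beta_{i,k}(u)du$
satisfies $\sum_{m\geq0}\mathsf B^m\one\leq C_N\one$, where $\one=(1,\dots,1)$.
\end{prop}

\begin{proof}
Let $n(t)$ be the maximum, over the starting wells, of the expected number of
jumps in $[0,t]$. The jump rate is at most $2g_{N-1}$, so $n(t)$ is finite and
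$n(1/g_{N-1})\leq2$. Restarting at the first jump after time $t$ shows that
$n(t+t')\leq n(t)+1+n(t')$.

Fix $1\leq j\leq N-1$, put $t:=2N/g_j$, and let $t'\leq1/g_{j-1}$ be finite. Given
a starting well $i$, choose $k$ with $\int_0^tp_u(i,k)du\geq t/N$. Then
$p_{u_0}(i,k)\geq1/N$ for some $u_0\leq t$. The strong Markov property at the
first visit to $k$ also gives $\int_0^tp_u(k,k)du\geq t/N$.

Let $q$ be the squared norm of the projection of $|k\ra$ to the eigenvectors of
$\sH$ with indices $0,\dots,j-1$. Since $p_u(k,k)\leq q+e^{-g_ju}$, we have
$qt+1/g_j\geq t/N$, that is, $q\geq1/(2N)$. Hence
$p_{2t'}(k,k)\geq e^{-2}/(2N)$. By \eqref{eq:wait}, with probability at least
$c_N:=e^{-2}/(2N^2)$ there is no jump in $[u_0,u_0+t']$. Otherwise we restart at
the first such jump. This gives
\[
 n(t')\leq n(t)+(1-c_N)(1+n(t')),
\]
and therefore $n(t')\leq2Nc_N^{-1}(n(1/g_j)+1)$. We apply this for
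$j=N-1,\dots,1$. In the last step $g_0=0$, so $t'$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eff}]
In view of Proposition \ref{p:pur} it remains to prove \eqref{eq:eff}. By
linearity we may take $\sT=|v\ra\la v|$, $|v|=1$. Put
\[
 \Delta_v:=\sup_{t\geq0}
 \big\|e^{t\cL}\sT^\sharp-(e^{t\cL_0}\sT)^\sharp\big\|_\Lone\leq2 .
\]
Choose $f\in\cV_h$ with $\hat f=v$. By \eqref{eq:EK0},
$\sT^\sharp=|f\ra\la f|+o(1)$. Since $\|Q|_{\cV_h}\|\,t_1=o(1)$,
\eqref{eq:duh} shows that $e^{t_1\cL}\sT^\sharp=\sT^\sharp+o(1)$. In particular
$e^{t_1\cL}\sP_k^\sharp=\sP_k^\sharp+o(1)$. Together with Proposition
\ref{p:dec} and contractivity this gives, for $t-u\geq t_1$,
\[
 e^{(t-u)\cL}\cJ|f_u\ra\la f_u|
 =\sum_s|d_s\hat f_u|^2\,e^{(t-u)\cL}(\sP_{s_+}+\sP_{s_-})^\sharp
 +o(1)\,\cE(f_u).
\]
We insert this in \eqref{eq:duh}. The errors add up to $o(1)$, because
$\int_0^\infty\cE(f_u)du\leq\frac12\|f\|^2$. Both sides of the last formula are
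$\cO(e^{-c/h})$, so the range $t-u<t_1$ contributes $o(1)$ as well. By Lemma
\ref{l:nojump} and the Cauchy--Schwarz inequality, we can then replace
$\hat f_u$ by $v_u$ at the cost of another $o(1)$. Thus, uniformly in $t$ and $v$,
\[
 e^{t\cL}\sT^\sharp=(|v_t\ra\la v_t|)^\sharp
 +\sum_k\int_0^t\beta_{v,k}(u)\,e^{(t-u)\cL}\sP_k^\sharp\,du+o(1).
\]
Subtracting \eqref{eq:duh0} we obtain
\begin{equation}
 \Delta_v\leq\epsilon_h+\sum_k\Delta_{|k\ra}\int_0^\infty\beta_{v,k}(u)\,du,
 \qquad\epsilon_h=o(1).
 \label{eq:renew}
\end{equation}
For the vector $\Delta=(\Delta_{|i\ra})_i$ this reads
$\Delta\leq\epsilon_h\one+\mathsf B\Delta$. Iterating and using Proposition
\ref{p:jumps} gives $\Delta_{|i\ra}\leq C_N\epsilon_h$. Then \eqref{eq:renew}
gives $\Delta_v\leq(1+C_N)\epsilon_h$.
\end{proof}

\section{The two-point contraction and proof of Theorem \ref{t:rate}}
\label{s:rate}

The error in \eqref{eq:eff} does not decay in time, and the approximation cannot
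simply be iterated, because \eqref{eq:energy} allows the energy to grow. We
iterate instead an estimate for a very small power of $|X_t^x-X_t^y|$. The use of
such powers goes back to \cite{BS}.

We write $\gamma=\gamma_h$ and $\kappa=\kappa_h$. By \eqref{eq:kappa},
$\gamma/(2N)\leq\kappa\leq(1+o(1))\gamma$. Put
\[
 w(x):=\la x\ra^h,\qquad \bar w(x,y):=\tfrac12(w(x)+w(y)),\qquad
 \|f\|_w:=\sup|f|/w .
\]
We use $\|\cdot\|_w$ also for the operator norm. By \eqref{eq:moment} and Jensen's
inequality, $P_tw\leq C^h+e^{-cht/2}w$, so $\|P_t\|_w\leq C$. Lemma \ref{l:fall},
\eqref{eq:moment} and the inequality $\min(1,b)\leq b^{h/2}$ give
$P_t\one_{A^c}\leq Ch^{1/6}+e^{-ch(t-t_0)/2}w$. Hence
\begin{equation}
 P_t(w-1)+P_t(w\one_{A^c})\leq o(1)\,w,\qquad t\geq h^{-2}.
 \label{eq:w}
\end{equation}
In the next two lemmas $K$ is fixed, $0\leq t\leq K/\gamma$, and $C$ does not
depend on $K$. We also write $\mu$ for the operator $f\mapsto\int f\,d\mu$.

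\begin{lemm}
\label{l:mix}
We have $\|P_t-\mu\|_w\leq C(1+\gamma t)^Ne^{-\gamma t}+o(1)$.
\end{lemm}

\begin{proof}
Let $S:=P_{1/\gamma}-\mu$, so that $S^k=P_{k/\gamma}-\mu$. Let $q$ be the monic
polynomial whose roots are the $N-1$ largest eigenvalues of $S$ on $L^2(\mu)$.
They lie in $(0,e^{-1}]$, and by (H0) the other eigenvalues are at most
$e^{-c/\gamma}$.

If $\|f\|_w\leq1$, then $u:=Sq(S)f$ satisfies $\|u\|_w\leq C$ and
$\|u\|\leq Ce^{-c/\gamma}$. The interior parabolic estimate on the scale $h$, and
the bound $\nu\geq e^{-C/h}$ near $A$, give
$\sup_A|P_1u|\leq e^{C/h}\|u\|=o(1)$. Thus $|P_1u|\leq o(1)+Cw\one_{A^c}$, and
\eqref{eq:w} shows that $Su=P_{1/\gamma-1}P_1u$ is $o(1)w$. So
$\|S^2q(S)\|_w=o(1)$.

For fixed $k\geq2$, divide $z^{k-2}$ by $q(z)$. The coefficients of the quotient
are bounded in terms of $k$. The remainder is Newton's interpolation polynomial.
Its coefficients are divided differences of $z^{k-2}$ at points of $[0,e^{-1}]$,
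so they are $\cO(k^Ne^{-k})$. Hence $\|S^k\|_w\leq Ck^Ne^{-k}+o(1)$. The remaining
values of $t$ follow from $\|P_t\|_w\leq C$.
\end{proof}

The noise cancels in $X_t^x-X_t^y$. Consequently, when $0<|X_t^x-X_t^y|<2\delta$,
\begin{equation}
 \frac d{dt}\log|X_t^x-X_t^y|\leq
 -c_0\one_A(X_t^x)+C_0\one_{A^c}(X_t^x).
 \label{eq:path}
\end{equation}
Put $\cD:=\bigcup_iA_i\times A_i$. Let $\cG$ be the set of indices of the global
minima, so that $\mu_i\geq c$ for $i\in\cG$ and $\mu_i=o(1)$ otherwise.

\begin{lemm}
\label{l:pair}
For $i,j,k,l\in\cG$, $i\neq j$, $(x,y)\in A_k\times A_l$ and $t\geq t_1$,
\begin{equation}
 \PP(X_t^x\in A_i,\,X_t^y\in A_j)
 =\Big(\frac{\mu_i\mu_j}{\mu_k\mu_l}\Big)^{\frac12}
 \big(e^{-t\sK}|i\ra\la j|\big)_{kl}+o(1).
 \label{eq:joint}
\end{equation}
For all $x,y\in\RR^n$,
\begin{equation}
 \PP\big((X_t^x,X_t^y)\notin\cD\big)\leq
 \big(C(1+\gamma t)^{N+1}e^{-\kappa t}+o(1)\big)\bar w(x,y).
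 \label{eq:apart}
\end{equation}
\end{lemm}

\begin{proof}
Let $x'$ and $y'$ be independent, with laws $\mu(\cdot\,|A_k)$ and
$\mu(\cdot\,|A_l)$. With $x',y'$ in place of $x,y$, \eqref{eq:joint} follows from
Lemma \ref{l:kernel} and from Theorem \ref{t:eff} applied to $|i\ra\la j|$.

The law of the path $X^{x'}$ is at most $C$ times the stationary law. Let
$\eta:=c_0/(2c_0+2C_0)$. By the maximal ergodic inequality, outside an event of
probability $C\mu(A^c)/\eta=o(1)$ we have
$\int_0^t\one_{A^c}(X_u^{x'})du\leq\eta t$ for all $t$. Then \eqref{eq:path} gives
$|X_t^x-X_t^{x'}|\leq2\delta e^{-c_0t/2}$ for all $t$. At a given time,
$X_t^{x'}$ is within $\delta/2$ of a global minimum with probability $1-o(1)$. So
for $t\geq t_1$, with probability $1-o(1)$, the points $X_t^x$ and $X_t^{x'}$ lie
in the same $A_i$, and $i\in\cG$. The same holds for $y$ and $y'$. This proves
\eqref{eq:joint}. It also bounds the left-hand side of \eqref{eq:apart} by
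$Ce^{-\kappa t}+o(1)$ when $x,y\in A_\cG:=\bigcup_{i\in\cG}A_i$; for $t<t_1$ this
bound is trivial.

For general $x,y$, let $M$ be the first integer $m\geq0$ such that $X_{m/\gamma}^x$
and $X_{m/\gamma}^y$ both lie in $A_\cG$. Since $\mu(A_\cG)=1-o(1)$, Lemma
\ref{l:mix} gives $\PP(M\geq m)\leq(C(1+m)^Ne^{-m}+o(1))\bar w$ for
$m\leq K+1$. By the Markov property, the left-hand side of \eqref{eq:apart} is at
most
\[
 \PP(M>\gamma t)+\sum_{m\leq\gamma t}\PP(M=m)
 \big(Ce^{-\kappa(t-m/\gamma)}+o(1)\big).
\]
As $\kappa\leq(1+o(1))\gamma$, this gives \eqref{eq:apart}.
\end{proof}

Now fix a small $\varepsilon>0$, and define the metric
\[
 \varrho(x,y):=\min\big(1,|x-y|/2\delta\big)^p,\qquad
 p:=\frac{4\gamma}{c_0\varepsilon}=\cO(e^{-c/h}).
\]

\begin{prop}
\label{p:contr}
There are $K$ and $C_\varepsilon$ such that, for small $h$, $\tau:=K/\gamma$,
$t\in\tau\mathbb N$ and $g\geq0$,
\[
 \int\EE\big[g(X_t^x)\varrho(X_t^x,X_t^y)\big]w(x)\,d\mu(x)
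 \leq C_\varepsilon e^{-(1-3\varepsilon)\kappa t}\,w(y)\,\|g\|_{L^1(w\mu)} .
\]
\end{prop}

\begin{proof}
Put $\theta:=e^{-(1-2\varepsilon)\kappa\tau}$ and recall that
$\kappa\tau\geq K/(2N)$. We take $K$ large and then $h$ small. Lemma \ref{l:mix}
gives $\|P_\tau-\mu\|_w\leq\theta$. Integrate \eqref{eq:apart} over
$[(1-\varepsilon)\tau,\tau]$ and use Markov's inequality. This shows that, except
with probability $\theta\bar w(x,y)$, the pair $(X^x,X^y)$ spends a time at least
$\varepsilon\tau/2$ in $\cD$ before $\tau$.

By \eqref{eq:path}, $\varrho(X_\tau^x,X_\tau^y)\leq\Xi\,\Gamma\,\varrho(x,y)$,
where
\[
 \Xi:=\exp\Big(-pc_0\int_0^\tau\one_\cD(X_u^x,X_u^y)du\Big),\quad
 \Gamma:=\exp\Big(pC_0\int_0^\tau\one_{A^c}(X_u^x)du\Big).
\]
The choice of $p$ gives $\EE\,\Xi\leq\theta\bar w+e^{-2K}\leq2\theta\bar w$. Since
$p\tau$ does not depend on $h$, we have $1\leq\Gamma\leq C_\varepsilon$, and
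\eqref{eq:w} gives
\begin{equation}
 \EE(\Gamma-1)+\EE\,\Gamma\,(w(X_\tau^x)-1)\leq o(1)\,w(x).
 \label{eq:Gamma}
\end{equation}
Let $\mathcal P$ be the transition operator of the pair at time $\tau$. We use
$\Xi\Gamma\bar w\leq\Xi+(\Gamma-1)+C_\varepsilon(\bar w-1)$, with $\bar w$
evaluated at time $\tau$, together with \eqref{eq:w} and \eqref{eq:Gamma}. This
gives
\begin{equation}
 \mathcal P(\varrho\bar w)\leq3\theta\,\varrho\bar w .
 \label{eq:step1}
\end{equation}

Next put $\widetilde Pg(x):=\EE[\Gamma g(X_\tau^x)]$. By reversibility,
$\widetilde P$ is symmetric with respect to $\mu$, and \eqref{eq:Gamma} gives
$\|\widetilde P-\mu\|_w\leq2\theta$. By duality, $g':=|\widetilde Pg-\mu(g)|$
satisfies $\|g'\|_{L^1(w\mu)}\leq2\theta\|g\|_{L^1(w\mu)}$. Regarding $g$ and $g'$
as functions of the first variable, we have
\begin{equation}
 \mathcal P(\varrho g)\leq\varrho\,\widetilde Pg
 \leq\varrho\,\big(\mu(g)\bar w+g'\big).
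 \label{eq:step2}
\end{equation}
Induction based on \eqref{eq:step1} and \eqref{eq:step2} gives
\[
 \mathcal P^k(\varrho g)\leq k(3\theta)^{k-1}\|g\|_{L^1(w\mu)}\,\bar w+g_k(x),
 \qquad\|g_k\|_{L^1(w\mu)}\leq(3\theta)^k\|g\|_{L^1(w\mu)} .
\]
We integrate against $w\,d\mu$, noting that $\mu(w^2)\leq C$. For $K$ so large
that $e^{\varepsilon\kappa\tau}\geq6$, the claim follows.
\end{proof}

Since $p$ is so small, every state of finite energy is almost Lipschitz for
$\varrho$:

\begin{lemm}
\label{l:lip}
Let $T$ be a state of finite energy and let $h$ be small. There is $g\geq|F|$
with $\|g^2\|_{L^1(w\mu)}\leq C(1+E(T))^h$ such that, for $x,y$ outside a null
set,
\[
 |F(x)-F(y)|\leq\varrho(x,y)\,(g(x)+g(y)).
\]
\end{lemm}

\begin{proof}
Only $|x-y|<2\delta$ needs to be considered, and then $\la x\ra\asymp\la y\ra$.
Let $\Psi:=\nu F$, and let $\mathcal M$ be the Hardy--Littlewood maximal function
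of $|\nabla\Psi|$. Outside a null set,
\[
 |\Psi(x)-\Psi(y)|\leq C|x-y|(\mathcal M(x)+\mathcal M(y)).
\]
This is the pointwise inequality of \cite{BH}, applied to $\la\Psi,e\ra$ for a
countable dense set of unit vectors $e$. If $|x-y|\leq h/\la x\ra$, then
$\nu(y)\asymp\nu(x)$ and $\nu(y)/\nu(x)=1+\cO(|x-y|\la x\ra/h)$. Hence
\[
 |F(x)-F(y)|\leq C|x-y|\,(b(x)+b(y)),\qquad
 b:=\mathcal M/\nu+\la x\ra|F|/h .
\]
For $|x-y|>h/\la x\ra$ this is trivial. By \eqref{eq:form} and the maximal theorem,
$\|b\|\leq C\Lambda$, where $\Lambda:=(1+E(T))^{1/2}/h$.

We interpolate with the bound $|F(x)|+|F(y)|$, using
$\alpha^{1-p}\beta^p\leq R^p(\alpha+\beta/R)$ with $R=\Lambda\la x\ra$. This gives
the stated inequality with
\[
 g:=C(\Lambda\la x\ra)^p\Big(|F|+\frac b{\Lambda\la x\ra}\Big).
\]
Finally, \eqref{eq:form} and Jensen's inequality give
$\int g^2w\,d\mu\leq C\Lambda^{2p}(1+E(T))^{p+h/2}$, and $p\leq h/4$ for small $h$.
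\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
The norm $\|T_t-\Pi\|_\Lone$ does not increase with $t$. For \eqref{eq:upper} it
is therefore enough to consider $t\in\tau\mathbb N$. By Lemma \ref{l:kernel}, $T_t$
corresponds to $F_t(x):=F(X_t^x)$, regarded as a function with values in a Hilbert
space of random variables. Put
\[
 \bar F:=\int F_t\,d\mu,\qquad G:=F_t-\bar F,\qquad v(x):=\la G(x),\bar F\ra .
\]
The kernel of $T_t-\Pi$ is $\la G(x),G(y)\ra+v(x)+\overline{v(y)}-\|G\|^2$, and so
\begin{equation}
 \|T_t-\Pi\|_\Lone\leq2\|G\|^2+2\|v\| .
 \label{eq:split}
\end{equation}
Take $g$ from Lemma \ref{l:lip}, abbreviate $X=X_t^x$, $Y=X_t^y$, $Z=X_t^z$, and
put
\begin{gather*}
 D:=C_\varepsilon(1+E(T))^he^{-(1-3\varepsilon)\kappa t},\\
 U(x):=\int\EE\big[\varrho(X,Y)(g(X)+g(Y))^2\big]d\mu(y).
\end{gather*}
Proposition \ref{p:contr}, applied to $g^2$ once in each variable, gives
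$\int Uw\,d\mu\leq CD$. Since $\varrho\leq1$,
\[
 \|G\|^2=\tfrac12\iint\EE|F(X)-F(Y)|^2d\mu(x)d\mu(y)\leq CD .
\]
Next, $v(x)=\iint\EE\la F(X)-F(Y),F(Z)\ra\,d\mu(y)d\mu(z)$. We use the
Cauchy--Schwarz inequality, then $\varrho(X,Y)\leq\varrho(Z,X)+\varrho(Z,Y)$, and
then Proposition \ref{p:contr} in the variable $z$:
\[
 |v(x)|^2\leq U(x)\iint\EE\big[\varrho(X,Y)g(Z)^2\big]d\mu(y)d\mu(z)
 \leq CD\,U(x)w(x).
\]
Thus $\|v\|\leq CD$, and \eqref{eq:split} gives \eqref{eq:upper}, with
$3\varepsilon$ in place of $\varepsilon$.

We turn to optimality. Let $f$ be a normalized eigenfunction of $-Q$ with
eigenvalue $\gamma$. As observed in \cite{BZ}, $|1\ra\la f|$ is an eigenvector of
$\cL$ with eigenvalue $-\gamma$. It equals $\frac12\sum_{k=0}^3i^k(T^{(k)}-\Pi)$,
where $T^{(k)}$ is the pure state $(1+i^kf)/\sqrt2$, whose energy is $h\gamma$. So
the supremum in \eqref{eq:lower} is at least $\frac12e^{-\gamma t}$. This settles
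the case $\gamma\leq(1+\varepsilon)\kappa$.

Suppose that $\gamma>(1+\varepsilon)\kappa$. Split $e^{-\sK/\gamma}$ into blocks,
according to whether or not a pair of indices lies in $\cG\times\cG$. Entrywise,
\[
 0\leq e^{-\sK/\gamma}\leq e^{-\sH/\gamma}\otimes e^{-\sH/\gamma}.
\]
By \eqref{eq:chain} the off-diagonal blocks are $o(1)$. The block outside
$\cG\times\cG$ has norm at most $e^{-1}+o(1)$, because $v_0\otimes v_0$ is $o(1)$
there. Hence the block on $\cG\times\cG$ has norm $e^{-\kappa/\gamma}+o(1)$.

Let $\mathsf R$ be the matrix, indexed by pairs of distinct elements of $\cG$,
whose entries are the infima over $A_k\times A_l$ of the probabilities in
\eqref{eq:joint} at $t=1/\gamma$. Up to $o(1)$, it is conjugate to this block by a
diagonal matrix which is bounded together with its inverse. Its spectral radius is
therefore at least $e^{-(1+\varepsilon)\kappa/\gamma}$ for small $h$. The sum of
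the entries of $\mathsf R^m$ dominates the $m$th power of the spectral radius. So,
by the Markov property, two paths started from $\mu\otimes\mu$ lie in different
balls $A_i$ at time $t=m/\gamma$ with probability at least
$c\,e^{-(1+\varepsilon)\kappa t}$.

Take $F=e^{i\phi}$, where $\phi\in C_c^\infty(\RR^n;\RR)$ equals $2\pi j/N$ on
$A_j$. This state has energy $\cO(h^2)$ and position distribution $\mu$. At the
times $t=m/\gamma$,
\[
 \|T_t-\Pi\|_\Lone\geq1-\tr\Pi T_t
 =\tfrac12\iint\EE|F(X_t^x)-F(X_t^y)|^2d\mu(x)d\mu(y)
 \geq c\,e^{-(1+\varepsilon)\kappa t}.
\]
Monotonicity in $t$ completes the proof of \eqref{eq:lower}.
\end{proof}

\begin{thebibliography}{MGLG}

\bibitem[Ba]{Ba} Y.~Bakhtin, \emph{Exit asymptotics for small diffusion about an
unstable equilibrium}, Stochastic Process. Appl. {\bf 118} (2008), 839--851.

\bibitem[BS]{BS} P.~Baxendale and D.~Stroock, \emph{Large deviations and
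stochastic flows of diffeomorphisms}, Probab. Theory Related Fields {\bf 80}
(1988), 169--215.

\bibitem[BZ]{BZ} S.~Becker and M.~Zworski, \emph{Optimal relaxation for Witten
Lindbladians in 1D}, \arXiv{2609.13121}.

\bibitem[BH]{BH} B.~Bojarski and P.~Haj{\l}asz, \emph{Pointwise inequalities for
Sobolev functions and some applications}, Studia Math. {\bf 106} (1993), 77--92.

\bibitem[BGK]{BGK} A.~Bovier, V.~Gayrard and M.~Klein, \emph{Metastability in
reversible diffusion processes II}, J. Eur. Math. Soc. {\bf 7} (2005), 69--99.

\bibitem[CFKS]{CFKS} H.~Cycon, R.~Froese, W.~Kirsch and B.~Simon,
\emph{Schr\"odinger operators}, Springer, 1987.

\bibitem[Da]{Da} E.~B.~Davies, \emph{Quantum dynamical semigroups and the neutron
diffusion equation}, Rep. Math. Phys. {\bf 11} (1977), 169--188.

\bibitem[FGS]{FGS} F.~Flandoli, B.~Gess and M.~Scheutzow, \emph{Synchronization
by noise}, Probab. Theory Related Fields {\bf 168} (2017), 511--556.

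\bibitem[FW]{FW} M.~Freidlin and A.~Wentzell, \emph{Random perturbations of
dynamical systems}, 3rd edition, Springer, 2012.

\bibitem[HKN]{HKN} B.~Helffer, M.~Klein and F.~Nier, \emph{Quantitative analysis
of metastability in reversible diffusion processes via a Witten complex
approach}, Mat. Contemp. {\bf 26} (2004), 41--85.

\bibitem[HS]{HS} B.~Helffer and J.~Sj\"ostrand, \emph{Puits multiples en
m\'ecanique semi-classique IV. \'Etude du complexe de Witten}, Comm. Partial
Differential Equations {\bf 10} (1985), 245--340.

\bibitem[KM]{KM} S.~Karlin and J.~McGregor, \emph{Coincidence probabilities},
Pacific J. Math. {\bf 9} (1959), 1141--1164.

\bibitem[Ki]{Ki} Y.~Kifer, \emph{The exit problem for small random perturbations
of dynamical systems with a hyperbolic fixed point}, Israel J. Math. {\bf 40}
(1981), 74--96.

\bibitem[LLS]{LLS} C.~Landim, J.~Lee and I.~Seo, \emph{Metastability and time
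scales for parabolic equations with drift 1: the first time scale}, Arch. Ration.
Mech. Anal. {\bf 248} (2024).

\bibitem[LDCL]{LDCL} J.~Leng, Z.~Ding, Z.~Chen and L.~Lin, \emph{Operator-level
quantum acceleration of non-logconcave sampling}, \arXiv{2505.05301}.

\bibitem[LCL]{LCL} Y.~Lu, Z.~Chen and T.~Li, \emph{Metastability in quantum
dynamics for optimization}, \arXiv{2610.06000}.

\bibitem[LZ]{LZ} T.~Lyons and W.~Zheng, \emph{A crossing estimate for the
canonical process on a Dirichlet space and a tightness result}, Ast\'erisque
{\bf 157--158} (1988), 249--271.

\bibitem[MGLG]{MGLG} K.~Macieszczak, M.~Gu\c{t}\u{a}, I.~Lesanovsky and
J.~P.~Garrahan, \emph{Towards a theory of metastability in open quantum
dynamics}, Phys. Rev. Lett. {\bf 116} (2016), 240404.

\bibitem[MS]{MS} F.~Martinelli and E.~Scoppola, \emph{Small random perturbations
of dynamical systems: exponential loss of memory of the initial condition},
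Comm. Math. Phys. {\bf 120} (1988), 25--69.

\bibitem[Mi]{Mi} L.~Michel, \emph{About small eigenvalues of the Witten
Laplacian}, Pure Appl. Anal. {\bf 1} (2019), 149--206.

\bibitem[MZ]{MZ} L.~Michel and M.~Zworski, \emph{A semiclassical approach to the
Kramers--Smoluchowski equation}, SIAM J. Math. Anal. {\bf 50} (2018),
5362--5379.

\bibitem[Te]{Te} O.~Tearne, \emph{Collapse of attractors for ODEs under small
random perturbations}, Probab. Theory Related Fields {\bf 141} (2008), 1--18.

\bibitem[VK]{VK} A.~Veretennikov and N.~Krylov, \emph{On explicit formulas for
solutions of stochastic equations}, Math. USSR-Sb. {\bf 29} (1976), 239--256.

\end{thebibliography}

\end{document}
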